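\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newenvironment{pf}{\noindent{\it Proof. }}{\hfill$\blacksquare$\par\medskip}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[K\"ahler-Ricci solitons and Calabi-Yau cones]
{K\"ahler-Ricci solitons on homogeneous bundles\\ and the Mabuchi-Nakagawa conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mabuchi and Nakagawa conjectured that the canonical cone of a Fano manifold with a K\"ahler-Ricci soliton carries a Ricci-flat K\"ahler cone metric. We give explicit counterexamples in every complex dimension $n\geq 6$. They are homogeneous bundles over flag manifolds, whose fiber is a conic bundle over the five-dimensional quadric. We also show that the converse implication fails, and that there is no universal bound for the dimension of the projective factor in the asymptotic version of the conjecture proved by Apostolov, Lahdili and Legendre.
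\end{abstract}

\maketitle

\section{Introduction}

The manifolds studied in this paper are bundles
$$X=G^\C\times_{P,\tau}F$$
over a generalized flag manifold $V=G^\C/P$. Here $F$ is a Fano manifold with an action of $\C^*$, and the parabolic subgroup $P$ acts on $F$ through a character $\tau$. For toric fibers, Podest\`a and Spiro \cite{PS} showed that such a bundle is governed by the canonically normalized moment polytope of $F$, placed by $\tau$ around the anticanonical weight of $V$: the bundle is Fano exactly when this polytope lies in the positive chamber, and it then has a K\"ahler-Ricci soliton. We use the same mechanism, with fibers that are not toric, to answer a question on Sasaki-Einstein metrics.

For a Fano manifold $X$, let $K_X^\times$ be the complement of the zero section in the canonical bundle. We call $K_X^\times$ a {\it Calabi-Yau cone\/} if this complex manifold has a Ricci-flat K\"ahler cone metric. No condition is imposed on the Reeb field. The link of such a metric is a Sasaki-Einstein manifold. The conjecture of Mabuchi and Nakagawa (\cite{MN}; see also \cite{ALL}) reads: {\it if a Fano manifold $X$ has a K\"ahler-Ricci soliton, then $K_X^\times$ is a Calabi-Yau cone.}

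This is classical for K\"ahler-Einstein manifolds. For toric Fano manifolds both structures always exist, by Wang and Zhu \cite{WZ} and by Futaki, Ono and Wang \cite{FOW}. Hence the conjecture holds in dimension at most two. Mabuchi and Nakagawa proved it for a class of $\CP^1$-bundles over K\"ahler-Einstein manifolds. The strongest general result known to us is due to Apostolov, Lahdili and Legendre \cite{ALL}: if $X$ has a K\"ahler-Ricci soliton, then $K^\times_{X\times\CP^k}$ is a Calabi-Yau cone for all sufficiently large $k$. Both structures are instances of weighted solitons. Delcroix \cite{De3} showed that the existence of a weighted soliton can depend on the weight, even among weights with vanishing Futaki invariant. In the conjecture, however, the two weights cannot be chosen, since they are determined by $X$.

We now describe the fibers. Let $Q^r$ be the smooth quadric of dimension $r\geq 3$ and $Q^{r-1}$ a smooth hyperplane section. For $1\leq d<r$, compactify the total space of $\OO_{Q^r}(d)$ to a $\CP^1$-bundle and blow up the copy of $Q^{r-1}$ in the zero section. We denote the result by $F_{r,d}$, and we let $\C^*$ act on it by scalar multiplication in $\OO_{Q^r}(d)$. We also write $L_\tau=G^\C\times_{P,\tau}\C$ for the line bundle on $V$ defined by $\tau$.

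\begin{theo}\label{main}
Let $V=G^\C/P$ be a flag manifold of dimension $N\geq0$ and let $\tau$ be a character of $P$ with $L_\tau^2=K_V^{-1}$. Then $X=G^\C\times_{P,\tau}F_{5,4}$ is a Fano manifold of dimension $N+6$ with a K\"ahler-Ricci soliton, and $K_X^\times$ is not a Calabi-Yau cone.

In particular, taking $V=(\CP^1)^N$, the Mabuchi-Nakagawa conjecture is false in every dimension $n\geq6$.
\end{theo}

We do not decide the dimensions $3$, $4$ and $5$. The next result shows that the theorem of \cite{ALL} cannot be made uniform in $X$, and that neither of the two structures implies the other.

\begin{theo}\label{second}
{\rm (a)} For every $k\geq 0$ there is a Fano manifold $X$ with a K\"ahler-Ricci soliton such that $K^\times_{X\times\CP^j}$ is not a Calabi-Yau cone for any $0\leq j\leq k$.

{\rm (b)} In every sufficiently large dimension there is a Fano manifold $X$ with no K\"ahler-Ricci soliton such that $K_X^\times$ is a Calabi-Yau cone.
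\end{theo}

For bundles with fiber $F_{r,d}$, each of the two existence problems determines a probability measure with mean zero on $[-1,1]$. The problem is solvable if and only if the mean of $\max(t,0)$ is less than $1/r$ (see \S 4). The measure of the cone is more spread out than that of the soliton, and we choose the twist so that $1/r$ separates the two means.

The manifolds $F_{r,d}$ come from a construction of Casagrande and Druel \cite{CD}, and solitons on threefolds of a similar kind were studied by Miao and Wang \cite{MW}. The fiber used for Theorem \ref{second}(b) is one of the blown-up quadrics of \cite{De2}. The principle that the base of a bundle contributes a polynomial weight on the polytope of the fiber is developed in general in \cite{AJL}. The projective change of variable in \S 4 is the CR twist of Apostolov and Calderbank \cite{AC}.

\subsection{Notations}
Dimensions are complex, and $G^\C$ is a simply connected complex semisimple group. For a Fano manifold $X$ we put $R_m(X)=H^0(X,K_X^{-m})$ and $R(X)=\bigoplus_{m\geq0}R_m(X)$. Groups acting on $X$ always act on $K_X^{-1}$ by the canonical lift. For $t\in\R$ we write $t_+=\max(t,0)$.

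\section{Preliminaries}

Let $X$ be a Fano manifold of dimension $n$, acted on by $H=H'\times T$, where $H'$ is a connected complex semisimple group and $T=(\C^*)^l$. A K\"ahler form $\omega\in 2\pi c_1(X)$ which is invariant under the compact torus of $T$ has a moment map $m_\omega:X\to\R^l$, normalized by the canonical lift. Its image is the closure of the set of points $j/m$, where $j$ is a $T$-weight of $R_m(X)$. Following \cite{PS}, we call it the {\it canonical polytope}. Given a smooth positive function $g$ on this polytope, $\omega$ is a {\it $g$-soliton\/} if
$$\operatorname{Ric}(\omega)-\omega=i\partial\bar\partial\log g(m_\omega).$$
In this case the volume form $g(m_\omega)\omega^n$ has Ricci form $\omega$. Up to a constant factor, the components of $m_\omega$ are then divergences with respect to this volume form (cf.\ \cite[\S 4]{PS}), so
$$\int_X m_\omega\, g(m_\omega)\,\omega^n=0.\eqno(2.1)$$
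K\"ahler-Ricci solitons correspond to the weights $g(x)=e^{-\langle\xi,x\rangle}$. A positive affine function $\ell$ on the canonical polytope determines a Reeb field on $K_X^\times$. A torus invariant Ricci-flat K\"ahler cone metric with a multiple of this Reeb field exists if and only if $X$ has an $\ell^{-n-2}$-soliton (\cite{AJL}; see also \cite{Li}).

Assume now that $X$ is {\it spherical}, that is, every $R_m(X)$ is a multiplicity free $H$-module. We write $R_m(X)=\bigoplus_\lambda R_{m,\lambda}$, where $\lambda$ is the highest weight, and we use the following data.
\begin{itemize}
\item The moment polytope $\Delta$ is the closure of the set of points $\lambda/m$.
\item If $\Phi$ is the set of positive roots that are not orthogonal to $\Delta$, then $\kappa=\sum_{\alpha\in\Phi}\alpha$ and $d\mu=\prod_{\alpha\in\Phi}\langle\alpha,p\rangle\,dp$, where $dp$ is a Lebesgue measure on $\Delta$. Constant factors in $d\mu$ will be ignored.
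\item $\Sigma$ is the convex cone generated by the weights $\lambda+\lambda'-\lambda''$ such that $R_{m+m',\lambda''}\subset R_{m,\lambda}\cdot R_{m',\lambda'}$. It is the cone of the spherical roots, that is, the negative dual of the valuation cone \cite{Kn}.
\end{itemize}
The following criterion is due to Delcroix \cite{De1} for exponential weights, where it rests on \cite{DS}. For general weights it is due to Li, Li and Wang \cite{LLW}, and it rests on \cite{HL}. We regard $g$ as a function on $\Delta$ through the $T$-component of a weight.

\begin{theo}\label{criterion}
A spherical Fano manifold has a $g$-soliton if and only if the barycenter of $\Delta$ with respect to $g\,d\mu$ lies in the relative interior of $\kappa+\Sigma$.
\end{theo}

We say that $X$ is a {\it one-root manifold\/} if it is spherical and the affine span of $\Delta$ has affine coordinates $(h,x)\in\R\times\R^l$ with these properties: $x$ is the $T$-component of a weight, $\kappa$ is a point $(h_o,0)$, and $\Sigma$ is the half-line of positive multiples of $\partial/\partial h$, together with $0$. For such a manifold, Theorem \ref{criterion} says that a $g$-soliton exists if and only if
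$$\int_\Delta x\,g(x)\,d\mu=0\qquad\text{and}\qquad\int_\Delta(h-h_o)\,g(x)\,d\mu>0.\eqno(2.2)$$
Our non-existence statements concern arbitrary soliton fields and arbitrary Reeb fields. We therefore check that the torus $T$ is large enough.

\begin{lem}\label{reduction}
Let $X$ be a one-root manifold of dimension $n$.
\begin{itemize}
\item[(a)] $X$ has a K\"ahler-Ricci soliton if and only if {\rm (2.2)} holds for $g=e^{-\langle\xi,x\rangle}$, for some $\xi\in\R^l$.
\item[(b)] $K_X^\times$ is a Calabi-Yau cone if and only if {\rm (2.2)} holds for $g=(1+\langle a,x\rangle)^{-n-2}$, for some $a\in\R^l$ such that $1+\langle a,x\rangle>0$ on $\Delta$.
\end{itemize}
\end{lem}

\begin{pf}
Sufficiency follows from the facts just recalled. For necessity, let $H^+$ be a maximal connected reductive subgroup of $\Aut(X)$ containing the image of $H$. Let $T^+$ be a maximal torus of $H^+$ containing the image of $T$.

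In case (a), after applying an automorphism, the soliton is an $e^{-\langle\xi,\cdot\rangle}$-soliton for the torus $T^+$ \cite{TZ}.

In case (b), adding the vertex to the K\"ahler cone gives a normal affine variety, on which the Reeb field generates an algebraic torus \cite{vC}. Normal Stein completions are unique, so this variety is biholomorphic to $C=\operatorname{Spec}R(X)$. By \cite{HM}, all reductive groups of automorphisms of the germ of $C$ at the vertex are conjugate into a single reductive group. Hence maximal tori are conjugate. The torus $\C^*\times T^+$, whose first factor defines the grading, is maximal, because a torus containing it preserves the grading and acts on $X$. So an automorphism of the germ takes the Reeb field into the Lie algebra of $\C^*\times T^+$. This automorphism extends to $C$ along the two radial flows, both of which contract $C$ to the vertex. By Matsushima's theorem for cones \cite{DoS}, we may also assume that the metric is invariant under the compact torus of $\C^*\times T^+$. Thus $X$ has a $(1+\langle a,\cdot\rangle)^{-n-2}$-soliton for $T^+$.

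Let $\nu$ be the Duistermaat-Heckman measure of $T^+$. By (2.1), $\xi$ and $a$ are critical points of the strictly convex functions
$$\int e^{-\langle\xi,\cdot\rangle}d\nu\qquad\text{and}\qquad\int(1+\langle a,\cdot\rangle)^{-n-1}d\nu,$$
respectively (cf.\ \cite{TZ,MSY}). These functions are invariant under the Weyl group of $H^+$, hence so are $\xi$ and $a$. In either case the corresponding vector field is central in $H^+$, and by Schur's lemma it acts on $R_{m,\lambda}$ by a scalar $\chi(m,\lambda)$. The Leibniz rule shows that $\chi$ is additive and that its linear extension vanishes on $\Sigma$. So $\chi$ is a linear function of $m$ and of the $T$-component of $\lambda$. Therefore the vector field on $X$ comes from the Lie algebra of $T$, and (2.2) holds.
\end{pf}

We shall compare measures by the cut criterion of Karlin and Novikoff \cite{KN}, whose short proof we recall.

\begin{lem}\label{cut}
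Let $\rho_0$ be a compactly supported probability density on $\R$ with mean zero.
\begin{itemize}
\item[(a)] If $\rho_1$ is a probability density with mean zero and $\{\rho_1<\rho_0\}$ is an interval, then $\int\phi\,\rho_0\leq\int\phi\,\rho_1$ for every convex function $\phi$ on $\R$.
\item[(b)] If $\rho_0(t)e^{\gamma t^2/2}$ is log-concave for some $\gamma>0$, then $\int t^2\rho_0\leq 1/\gamma$.
\end{itemize}
\end{lem}

\begin{pf}
(a) If the interval has measure zero, the densities agree almost everywhere. Otherwise, let $\phi_o$ be the affine function that agrees with $\phi$ at its two endpoints. Then $(\phi-\phi_o)(\rho_1-\rho_0)\geq0$ everywhere, while $\int\phi_o(\rho_1-\rho_0)=0$.

(b) Apply (a) to the centered Gaussian density $\rho_1$ of variance $1/\gamma$.
\end{pf}

\section{The moment polytope of a homogeneous bundle}

Let $F$ be a one-root manifold for $H=H'\times T$, with data $\Delta_F$, $d\mu_F$ and $h_o$. We let $P$ act on $F$ through a character $\tau$ with values in the first factor of $T$, and we write $t=x_1$ for the corresponding coordinate. The group $G^\C\times H$ acts on $X=G^\C\times_{P,\tau}F$. Condition (3.1) below is the chamber condition of \cite[Theorem 1.1]{PS} in the present setting. The factor in (3.2) is the product over the roots which occurs in formula (3.8) of that paper.

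\begin{prop}\label{bundle}
Let $N=\dim V$. Suppose that $c_1(L_\tau)=\epsilon\,c_1(V)$ and that
$$1+\epsilon t>0\quad\text{on }\Delta_F.\eqno(3.1)$$
Then $X$ is Fano and is a one-root manifold for $G^\C\times H$. In the coordinates $(h,x)$ it has the same polytope and the same number $h_o$ as $F$, and
$$d\mu_X=(1+\epsilon t)^N d\mu_F.\eqno(3.2)$$
\end{prop}

\begin{pf}
Let $\pi:X\to V$ be the projection. Since $\C^*$ acts on $K_F^{-1}$ by the canonical lift, the relative anticanonical bundle is $G^\C\times_{P,\tau}K_F^{-1}$. Hence
$$\pi_*K_X^{-m}=\bigoplus_\lambda R_{m,\lambda}(F)\otimes K_V^{-m}\otimes L_\tau^{t(\lambda)}.\eqno(3.3)$$
The line bundles in this sum have first Chern classes $(m+\epsilon t(\lambda))c_1(V)$, so they are ample by (3.1). If $K_F^{-m}$ is very ample, $X$ embeds in the projective bundle of quotients of the ample vector bundle (3.3), and $\OO(1)$ restricts to $K_X^{-m}$. So $X$ is Fano.

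Let $\kappa_V$ be the highest weight of $R_1(V)$. Exactly $N$ positive roots of $G^\C$ are not orthogonal to $\kappa_V$, and their sum is $\kappa_V$. By (3.3) and the Borel-Weil theorem, $R_m(X)$ is multiplicity free, with highest weights $\big((m+\epsilon t(\lambda))\kappa_V,\lambda\big)$. Therefore $\Delta_X$ is the image of $\Delta_F$ under the affine embedding
$$p\longmapsto\big((1+\epsilon t(p))\kappa_V,\ p\big).$$
This embedding sends $\kappa_F$ to $\kappa_X=(\kappa_V,\kappa_F)$. Each of the $N$ roots contributes a constant multiple of $1+\epsilon t$ to $d\mu_X$, which gives (3.2). Finally, $T$-weights add under multiplication, and the product of the spaces of sections of two ample line bundles on $V$ is the whole irreducible space of sections of their tensor product. Hence $\Sigma_X=\{0\}\times\Sigma_F$.
\end{pf}

The proposition can be applied again, with fiber $X$ and $\epsilon=0$. So $X\times\CP^j$ is a one-root manifold with the same polytope, measure and number $h_o$ as $X$.

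\section{The canonical polytope of $F_{r,d}$}

Write $Q^r=\{z_0^2=z_1^2+\dots+z_{r+1}^2\}$ and $Q^{r-1}=Q^r\cap\{z_0=0\}$. The group $H=\SO(r+1,\C)\times\C^*$ acts on $F=F_{r,d}$. We put
$$L(t)=r+d\,t-t_+,\qquad -1\leq t\leq1.$$
This function is positive and concave.

\begin{prop}\label{fiber}
$F_{r,d}$ is Fano and is a one-root manifold, with
$$\Delta=\{-1\leq t\leq 1,\ 0\leq h\leq L(t)\},\qquad d\mu=h^{r-1}dh\,dt,\qquad h_o=r-1.$$
\end{prop}

\begin{pf}
Let $D_0$ and $D_\infty$ be the strict transforms of the zero section and of the section at infinity. Let $E$ be the exceptional divisor, $E'$ the strict transform of the $\CP^1$-bundle over $Q^{r-1}$, and $\Theta\sim E+E'$ the pull-back of the hyperplane class. Then $-K_F\sim r\Theta+D_0+D_\infty$, and
$$D_0+E\sim D_\infty+d\,\Theta,\qquad D_0\sim D_\infty+E'+(d-1)\Theta.$$
The divisor $D_\infty$ is disjoint from $D_0\cup E$, and $D_0$ is disjoint from $D_\infty\cup E'$. So both of these classes are base point free, and so is
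$$-K_F\sim(D_\infty+d\,\Theta)+D_0+(r-d)\Theta.$$
As $d<r$, this class is positive on every curve that is not contained in a fiber of $F\to Q^r$. It is also positive on each component of a fiber, since such a component meets $D_0$ or $D_\infty$. Hence $-K_F$ is ample.

Let $\zeta$ be a local fiber coordinate of $\OO_{Q^r}(d)$. On the $\CP^1$-bundle, the $m$-anticanonical sections of $\C^*$-weight $j$ are
$$f\,\zeta^{-j}(\zeta\partial_\zeta)^m,\qquad |j|\leq m,\quad f\in H^0(Q^r,\OO(rm+dj)).$$
The space $R_m(F)$ consists of the sections that vanish to order at least $m$ along $\{\zeta=z_0=0\}$. For the section above, this means that $z_0^{j_+}$ divides $f$.

Let $\HH_h$ be the space of harmonic polynomials of degree $h$ in $z_1,\dots,z_{r+1}$. It is irreducible, with highest weight $he_1$ in the standard notation, and $H^0(Q^r,\OO(b))=\bigoplus_{h=0}^b z_0^{b-h}\HH_h$. Thus the part of weight $j$ of $R_m(F)$ is
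$$\bigoplus_{h=0}^{rm+dj-j_+}z_0^{\,rm+dj-h}\,\HH_h.\eqno(4.1)$$
So $F$ is spherical, with the stated polytope. There are $r-1$ positive roots not orthogonal to $e_1$, and their sum is $(r-1)e_1$. This gives $d\mu$ and $h_o$. The generators of $\Sigma$ have $\C^*$-weight zero and are nonnegative multiples of $e_1$. They do not all vanish, because $z_0^{2r}$ lies in the square of $z_0^{r-1}\HH_1\subset R_1(F)$.
\end{pf}

We can now write both existence problems in one variable.

\begin{prop}\label{onevariable}
Let $X=G^\C\times_{P,\tau}F_{r,d}$, where $L_\tau^2=K_V^{-1}$ and $\dim V=N$. Then $X$ is Fano, and the following hold.
\begin{itemize}
\item[(a)] There is a unique probability density on $[-1,1]$ with mean zero of the form
$$\rho_N(t)=C\,L(t)^r(1+t/2)^Ne^{-\xi t}.$$
The manifold $X$ has a K\"ahler-Ricci soliton if and only if $\int t_+\rho_N<1/r$.
\item[(b)] For $j\geq0$ and $-2\leq y\leq 2/3$, put
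$$p(y)=\Big(1+\Big(\frac dr-\frac12\Big)y-\frac{y_+}r\Big)^r\Big(1-\frac y2\Big)^j.$$
If $K^\times_{X\times\CP^j}$ is a Calabi-Yau cone, then there is a smooth positive convex function $u$ on $[-2,2/3]$ such that
$$\int y\,p\,u\,dy=0\qquad\text{and}\qquad r\int y_+\,p\,u\,dy<\int p\,u\,dy.\eqno(4.2)$$
\end{itemize}
\end{prop}

\begin{pf}
Proposition \ref{bundle} applies with $\epsilon=1/2$. We have
$$\int_0^{L}h^{r-1}dh=\frac{L^r}r,\qquad\int_0^{L}(h-r+1)h^{r-1}dh=\frac{L^r}{r(r+1)}\,\big(1+r\,d\,t-r\,t_+\big).$$
Put $W=L^r(1+t/2)^Ng$. For $X$, and also for $X\times\CP^j$, the conditions (2.2) become
$$\int_{-1}^1t\,W\,dt=0,\qquad\int_{-1}^1(1-r\,t_+)\,W\,dt>0.\eqno(4.3)$$

For $g=e^{-\xi t}$, the first integral is strictly decreasing in $\xi$ and takes both signs. So (a) follows from Lemma \ref{reduction}(a).

For (b), the dimension is $n=r+1+N+j$. By Lemma \ref{reduction}(b), the conditions (4.3) hold with $g=(1+at)^{-n-2}$ for some $|a|<1$. Substitute $t=y/(1-y/2)$, where $-2\leq y\leq 2/3$. Then $dt=(1-y/2)^{-2}dy$ and
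$$1+\frac t2=\frac1{1-y/2},\qquad 1+at=\frac{1+(a-\frac12)y}{1-y/2},\qquad L=\frac{r+(d-\frac r2)y-y_+}{1-y/2}.$$
It follows that
$$W\,dt=r^r\,(1-y/2)\,p(y)\,u(y)\,dy,\qquad u(y)=\big(1+(a-\tfrac12)y\big)^{-n-2}.$$
The function $u$ is positive and convex. Since $t(1-y/2)=y$, the conditions (4.3) read $\int y\,p\,u=0$ and $\int(1-y/2-r\,y_+)\,p\,u>0$. These give (4.2).
\end{pf}

Note that $p$ does not depend on $N$. This will allow us to treat all dimensions with one computation.

\begin{rem}{\rm
The second condition in (4.3) has a direct meaning. The summand of (4.1) with index $h$ vanishes to order $rm+dj-h$ along $E'$. Suppose that the mean of $t$ for $g\,d\mu$ is zero, and let $\bar h$ be the mean of $h$. Then the weighted expected vanishing order along $E'$ is $S_g(E')=r-\bar h$. So the weighted $\beta$-invariant of this prime divisor is $1-S_g(E')=\bar h-h_o$. In \S 5 it turns out to be strictly negative for the weight of the cone.}
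\end{rem}

\section{Proof of the main theorem}

Let $r=5$ and $d=4$. By Proposition \ref{onevariable}, $X$ is Fano.

\medskip
We first prove that $X$ has a K\"ahler-Ricci soliton. The ratio $\rho_N/\rho_0$ is log-concave on $[-1,1]$, so $\{\rho_0<\rho_N\}$ is an interval. By Lemma \ref{cut}(a), $\int t_+\rho_N\leq\int t_+\rho_0$. It therefore suffices to show that
$$\int t_+\rho_0<\frac15.\eqno(5.1)$$
Put $q=(L/5)^5$. Thus $q=(1+\frac45t)^5$ for $t\leq0$ and $q=(1+\frac35t)^5$ for $t\geq0$. Define
$$a_i=\int_{-1}^0|t|^i\,q\,e^{-4t}dt,\qquad b_i=\int_0^1t^i\,q\,e^{-4t}dt.$$
Integration by parts gives
$$a_0=\frac{326\,e^4-10970}{12500},\qquad a_1=\frac{26595-327\,e^4}{50000},$$
$$b_0=\frac{988945-7147549\,e^{-4}}{1600000},\qquad b_1=\frac{200737-3997421\,e^{-4}}{640000}.$$
Since $54.598<e^4<54.599$, we obtain
$$\begin{aligned}0.546&<a_0<0.547,&\qquad 0.174&<a_1<0.175,\\ 0.536&<b_0<0.537,&0.199&<b_1<0.2.\end{aligned}\eqno(5.2)$$
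Write $\rho_0=C\,q\,e^{-(4+\delta)t}$. As $b_1>a_1$, we have $\delta>0$. The mean of $\rho_0$ is zero, so we may set
$$I=\int_0^1t\,q\,e^{-(4+\delta)t}dt=\int_{-1}^0|t|\,q\,e^{-(4+\delta)t}dt.$$
The first expression gives $I\leq b_1$. The second, together with $e^{-\delta t}\geq1-\delta t$ and the Cauchy-Schwarz inequality, gives
$$I\geq a_1+\delta a_2\geq a_1+\delta\,a_1^2/a_0.$$
Hence, by (5.2),
$$\delta\leq\frac{(b_1-a_1)\,a_0}{a_1^2}<\frac{0.026\cdot0.547}{0.174^2}<1.$$
Using $e^{-\delta t}\geq1-\delta t$ once more, we find
$$\frac1C=\int_{-1}^1q\,e^{-(4+\delta)t}dt\geq a_0+b_0-\delta(b_1-a_1)>1.082-0.026>1.$$
Therefore $\int t_+\rho_0=CI<b_1<1/5$, which is (5.1).

\medskip
We now prove that $K_X^\times$ is not a Calabi-Yau cone. Suppose that it is. Then (4.2) holds with $j=0$ for some positive convex function $u$, where
$$p(y)=\Big(1+\frac{3y}{10}\Big)^5\ \text{ on }[-2,0],\qquad p(y)=\Big(1+\frac y{10}\Big)^5\ \text{ on }[0,2/3].$$
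Define
$$A_i=\int_{-2}^0|y|^i\,p\,dy,\qquad B_i=\int_0^{2/3}y^i\,p\,dy.$$
These are rational numbers. By Euler's beta integral,
$$\int_0^c s^i\Big(1+(z-1)\frac sc\Big)^5ds=\frac{5!\,c^{i+1}}{(6+i)!}\sum_{k=0}^5\frac{(k+i)!}{k!}\,z^k.$$
We get $A_i$ for $(c,z)=(2,2/5)$ and $B_i$ for $(c,z)=(2/3,16/15)$. The result is
$$\begin{aligned}0.5532&<A_0<0.5533,&\qquad 0.7881&<B_0<0.7882,\\ 0.2595&<A_1<0.2596,&0.2768&<B_1<0.2769,\\ 0.2094&<A_2<0.2095,&0.1262&<B_2<0.1263.\end{aligned}\eqno(5.3)$$
Consider the affine function
$$u_o(y)=1-\theta y,\qquad\theta=\frac{B_1-A_1}{A_2+B_2}.$$
By (5.3), $0<\theta<0.052$. So $u_o$ is positive on $[-2,2/3]$, and $\int y\,p\,u_o=0$ by the choice of $\theta$. Moreover,
$$5\int y_+\,p\,u_o=5(B_1-\theta B_2)>5\,(0.2768-0.052\cdot0.1263)>1.35,$$
$$\int p\,u_o=A_0+B_0-\theta(B_1-A_1)<1.3415.$$
For every constant $c>0$ the function $u-cu_o$ is convex, so the set where it is negative is an interval. We may therefore apply Lemma \ref{cut}(a) to the probability densities proportional to $pu_o$ and $pu$, both of which have mean zero. It gives
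$$\frac{\int y_+\,p\,u}{\int p\,u}\ \geq\ \frac{\int y_+\,p\,u_o}{\int p\,u_o}\ >\ \frac15.$$
This contradicts (4.2), and Theorem \ref{main} is proved.

\section{Further examples}

The two families below prove parts (a) and (b) of Theorem \ref{second}.

\medskip
\noindent 1.\ Fix $k\geq0$, and choose
$$r=12\cdot3^{k+1},\qquad d=r/2,\qquad N>9r^2/4.$$
Let $X$ be the bundle with fiber $F_{r,d}$ over $V=(\CP^1)^N$ with $L_\tau=\OO(1,\dots,1)$.

On $[-1,1]$, the function $L$ is concave and $(\log(1+t/2))''\leq-1/9$. So $\rho_Ne^{Nt^2/18}$ is log-concave. By Lemma \ref{cut}(b),
$$\int t_+\rho_N=\frac12\int|t|\,\rho_N\leq\frac3{2\sqrt N}<\frac1r.$$
Hence $X$ has a K\"ahler-Ricci soliton.

Suppose that $K^\times_{X\times\CP^j}$ is a Calabi-Yau cone for some $j\leq k$, and let $u$ be as in (4.2). Here $p=(1-y_+/r)^r(1-y/2)^j$. On $[-2,2/3]$, the first factor lies between $1/3$ and $1$, and $2/3\leq1-y/2\leq2$. Thus $\min p\geq3^{-k-1}\max p$. By convexity, $u(y)+u(-y)$ is nondecreasing on $[0,2/3]$. So the set $\{|y|\geq1/3\}$ carries at least half of $\int u$, and $\int|y|\,u\geq\frac16\int u$. It follows that
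$$r\int y_+\,p\,u=\frac r2\int|y|\,p\,u\geq\frac r{12}\,\min p\int u\geq\frac r{12\cdot3^{k+1}}\int p\,u=\int p\,u.$$
This contradicts (4.2) and proves Theorem \ref{second}(a).

\medskip
\noindent 2.\ Let $\CP^5$ have coordinates $z_1,z_2,v_1,v_2,w_1,w_2$, and put $\Omega=v_1w_2-v_2w_1$. Let $F$ be the blow-up of the quadric $Q=\{z_1z_2=\Omega\}$ along the surface $Z=Q\cap\{z_1=z_2=0\}$. It is a submanifold of $Q\times\CP^1$, and $K_F^{-1}$ is the restriction of $\OO(3,1)$. So $F$ is Fano.

We let $H=\SL(2,\C)\times(\C^*)^2$ act as follows. The pairs $(v_1,v_2)$ and $(w_1,w_2)$ span standard representations of $\SL(2,\C)$, with torus weights $(1,0)$ and $(-1,0)$. The coordinates $z_1$ and $z_2$ are $\SL(2,\C)$-invariant, with torus weights $(0,1)$ and $(0,-1)$. This action factors through $\SO(6,\C)$, so $K_Q^{-1}=\OO(4)$ equivariantly.

For $|j|\leq h$ with $j\equiv h\pmod 2$, let $U_{h,j}$ be the irreducible $\SL(2,\C)$-module generated by $v_1^{(h+j)/2}w_1^{(h-j)/2}$. Put $z^{(i)}=z_1^i$ for $i\geq0$ and $z^{(i)}=z_2^{-i}$ for $i<0$. By the Clebsch-Gordan formula,
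$$H^0(Q,\OO(4m))=\bigoplus_{|i|+2e+h=4m}\ \bigoplus_j\ z^{(i)}\,\Omega^e\,U_{h,j},$$
where $e,h\geq0$. This module is multiplicity free. Since $\Omega=z_1z_2$ on $Q$, each summand vanishes along $Z$ to order $|i|+2e=4m-h$. It therefore belongs to $R_m(F)$ exactly when $h\leq3m$. Also, $z_1^6\Omega$ lies in the product of $z_1^3U_{1,1}$ and $z_1^3U_{1,-1}$, so $\Sigma\neq0$. Thus $F$ is a one-root manifold. With $x=(t,s)$, its data are
$$\Delta=\{|t|\leq h\leq3,\ |s|\leq4-h\},\qquad d\mu_F=h\,dh\,dt\,ds,\qquad h_o=2.$$

Let $X$ be the bundle with fiber $F$ over $\CP^N$ with $L_\tau=\OO(\lfloor N^{2/3}\rfloor)$. Then $\epsilon=\lfloor N^{2/3}\rfloor/(N+1)$, so
$$\epsilon\to0\qquad\text{and}\qquad N\epsilon^2\to\infty\qquad\text{as }N\to\infty.$$
For large $N$ we have $3\epsilon<1$. By Proposition \ref{bundle}, $X$ is then a Fano one-root manifold of dimension $N+4$, with $d\mu_X=(1+\epsilon t)^Nd\mu_F$.

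Let $g=e^{-\xi t-\eta s}$ satisfy the first condition in (2.2). The symmetry $s\mapsto-s$ forces $\eta=0$. For the normalized measure $g\,d\mu_X$, the variable $t$ has mean zero and density proportional to
$$(1+\epsilon t)^Ne^{-\xi t}\int_{|t|}^3h(4-h)\,dh.$$
The last factor is log-concave by Pr\'ekopa's theorem, and $(\log(1+\epsilon t))''\leq-\epsilon^2/4$ on $[-3,3]$. By Lemma \ref{cut}(b), the variance of $t$ is at most $4/(N\epsilon^2)$, which tends to zero. The conditional mean of $h$, given $t$, is a bounded continuous function of $t$ which does not depend on $N$. So the mean of $h$ tends to the value of this function at $t=0$, namely
$$\frac{\int_0^3h^2(4-h)\,dh}{\int_0^3h(4-h)\,dh}=\frac74<2.$$
By Lemma \ref{reduction}(a), $X$ has no K\"ahler-Ricci soliton for large $N$.

Finally, take $g=(1+at)^{-N-6}$, where $a=\epsilon+\theta/(N+6)$ and $|\theta|\leq1$. For large $N$ we have $1+at>0$ on $\Delta$, and
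$$(1+\epsilon t)^Ng=(1+\epsilon t)^{-6}\Big(1+\frac{\theta t}{(N+6)(1+\epsilon t)}\Big)^{-N-6}\longrightarrow e^{-\theta t}$$
uniformly for $|\theta|\leq1$ and $|t|\leq3$. The function $\theta\mapsto\int t\,e^{-\theta t}d\mu_F$ is strictly decreasing and vanishes at $\theta=0$. By the intermediate value theorem, there are values $\theta_N\to0$ for which $\int t\,g\,d\mu_X=0$. We also have $\int s\,g\,d\mu_X=0$, by symmetry. For these weights, the mean of $h$ tends to its mean with respect to $d\mu_F$, which is
$$\frac{\int_0^3h^3(4-h)\,dh}{\int_0^3h^2(4-h)\,dh}=\frac{72}{35}>2.$$
By Lemma \ref{reduction}(b), $K_X^\times$ is a Calabi-Yau cone for all large $N$. This proves Theorem \ref{second}(b).

\end{document}
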